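\documentclass[a4paper,notitlepage]{article}
\usepackage{amsmath,amssymb}
\newcommand{\psum}{\sideset{}{'}\sum}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Fc}{\mathcal{F}}
\begin{document}

\title{Finite temperature Casimir effect for a ball satisfying
$\epsilon\mu=1$ with arbitrary contrast and dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Casimir free energy of a ball with $\epsilon\mu=1$ on both sides of its
surface is studied at all temperatures, without the dilute approximation. For
any causal dispersion law, with a cutoff on the angular momentum, it is shown to
be a superposition of theta functions with weights of one sign. Hence the free
energy is negative, while the entropy and the heat capacity are positive. When
the cutoff is removed as a microscopic length, the surface force has a finite
limit. This force is proved to be repulsive, and to lie between $1-\xi_0^2/8$
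and $1$ times an elementary expression, where $|\xi_0|\le1$ is the static
contrast. For a nondispersive ball, and in particular for the perfectly
conducting shell, the renormalized energy, entropy and heat capacity are proved
to be positive at every nonzero temperature.
\end{abstract}

\section{Introduction}

Few Casimir problems with a curved boundary are understood beyond perturbation
theory or numerical summation; the books of Milton \cite{Milton01} and of Bordag
\emph{et al.} \cite{Bordag09} survey the field. One of the most tractable is a
ball of radius $a$, with material constants $\epsilon_1,\mu_1$, in an unbounded
medium with constants $\epsilon_2,\mu_2$, where
\begin{equation}\label{iso}
\epsilon_1\mu_1=\epsilon_2\mu_2=1 .
\end{equation}
Light then has the same speed on both sides of the surface, and the materials
enter only through the contrast
$\xi=(\epsilon_1-\epsilon_2)/(\epsilon_1+\epsilon_2)$. The model is due to
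Brevik and Kolbenstvedt \cite{BK82}. For $\xi^2=1$ its energy is that of Boyer's
perfectly conducting shell \cite{Boyer68}.

Dispersion was included by Brevik and Einevoll \cite{BE88} at $T=0$, and by
Brevik and Clausen \cite{BC89} at $T>0$. Brevik and Yousef \cite{BY00}
calculated the free energy $F(T)$ for two particular dispersion models. They
found it to be negative, with a plateau at low temperatures and a linear
decrease at high temperatures. Their calculation keeps only the order $\xi^2$,
and only the leading term of the Debye expansion. For a nondispersive ball the
order $\xi^2$ was summed exactly by Klich \cite{Klich00} at $T=0$, and by Klich
\emph{et al.} \cite{KFMR00} at all $T$, with a repulsive force as the outcome;
see also \cite{NLS01}. Beyond that order the available results concern limiting
cases. They include the numerical values at $T=0$ of Milton and Brevik
\cite{MB18}, the leading low temperature entropy \cite{Li22}, and the low and
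high temperature expansions for the conducting shell \cite{BD78,BNP02}. The sign
of a Casimir self-entropy does not follow from general principles: it can be
negative both for a plasma shell \cite{MKPL17,Li21} and for an ordinary dilute
dielectric ball \cite{Li22}.

Our aim is to treat arbitrary contrast, dispersion and temperature together.
Section 2 shows that the function governing each partial wave is a positive
superposition of Gaussians in the frequency. In section 3 this is used to bound
all orders beyond $\xi^2$. Section 4 proves that the behaviour found in
\cite{BY00} is exact and general: $F(T)$ is negative, decreasing and strictly
concave, Eqs.~\eqref{thermo}--\eqref{sandwich}. In section 5 we remove the
cutoff, and obtain the free energy \eqref{Flim} and the two-sided bound
\eqref{main} on the force. Section 6 treats the nondispersive limit. We know of
no earlier proof of these signs and bounds beyond the order $\xi^2$. We put
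$\hbar=c=k_{\rm B}=1$.

\section{Gaussian representation of the mode functions}

Let $\nu=l+\frac12$ with $l\ge1$, and
\begin{equation}
s_l(x)=\sqrt{\frac{\pi x}{2}}\,I_\nu(x),\qquad
e_l(x)=\sqrt{\frac{2x}{\pi}}\,K_\nu(x),\qquad
\lambda_l=(s_le_l)' .
\end{equation}
We write $\xi_l(\omega)$ for the contrast at imaginary frequency $i\omega$. The
index $l$ allows for spatial dispersion, and $\xi_l$ is independent of $T$. The
model is defined by the Matsubara form of Eq.~(20) in \cite{BY00},
\begin{equation}\label{F}
F(T)=T\psum_{n=0}^\infty\,\sum_{l=1}^\infty(2l+1)
\ln\left[1-\xi_l^2(\omega_n)\lambda_l^2(x_n)\right].
\end{equation}
Here $\omega_n=2\pi nT$, $x_n=a\omega_n=nt$ and $t=2\pi aT$. The prime halves the
term $n=0$. At $T=0$, $T\sum'$ is replaced by $\int_0^\infty d\omega/2\pi$.

Let $\G$ be the class of functions on $x\ge0$ of the form
\begin{equation}\label{G}
g(x)=\int_{[0,\infty)}e^{-\tau x^2}\,dm(\tau),
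\end{equation}
with $m$ a finite positive measure. The class is closed under rescaling of $x$.
It is closed under products, which correspond to convolution of the measures. It
is also closed under series with positive coefficients that converge at $x=0$.
Every $g\in\G$ satisfies
\begin{equation}\label{two}
0\le -xg'(x)\le\frac2e\,g(0),\qquad
g(x)^p\le g(0)^{p-1}g(\sqrt p\,x)\quad(p\ge1).
\end{equation}
The first inequality follows from $ue^{-u}\le1/e$. It also shows that the series
just mentioned may be differentiated termwise for $x>0$. The second is Jensen's
inequality for the probability measure $m/g(0)$.

We now show that $\lambda_l\in\G$. Put $\sigma_l(z)=e^{-z}s_l(z)$. The equation
$s_l''=[1+l(l+1)/z^2]s_l$ gives
\begin{equation}
\left(e^{2z}\sigma_l'\right)'=e^z(s_l''-s_l)=\frac{l(l+1)}{z^2}\,e^zs_l>0 .
\end{equation}
Since $s_l={\cal O}(z^{l+1})$ at the origin, $\sigma_l'(0)=0$. Hence
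$\sigma_l'>0$ for $z>0$, which is an inequality of Gronwall \cite{Gronwall32},
and $\sigma_l$ increases from $0$ to $\frac12$. Next we use Macdonald's integral
for equal arguments (\cite{GR}, formula 6.653.1),
\begin{equation}
I_\nu(x)K_\nu(x)=\frac12\int_0^\infty e^{-z-x^2/2z}\,I_\nu(z)\,\frac{dz}{z}.
\end{equation}
As $s_le_l=xI_\nu K_\nu$, the substitution $z=x^2y$ yields
\begin{equation}\label{se}
s_l(x)e_l(x)=\frac1{\sqrt{2\pi}}\int_0^\infty
y^{-3/2}e^{-1/2y}\,\sigma_l(x^2y)\,dy .
\end{equation}
Insert $\sigma_l(x^2y)=\int_0^x2uy\,\sigma_l'(u^2y)\,du$. The integrand is
positive, so the two integrations may be interchanged. Differentiating with
respect to $x$ and returning to the variable $z$, we get
\begin{equation}\label{lam}
\lambda_l(x)=\sqrt{\frac2\pi}\int_0^\infty
e^{-x^2/2z}\,\sigma_l'(z)\,\frac{dz}{\sqrt z}.
\end{equation}
This has the form \eqref{G}, with $\tau=1/2z$ and a positive weight. We have
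$s_le_l\sim x/(2l+1)$ for $x\to0$, and $s_le_l\to\frac12$ for $x\to\infty$. The
total weight is therefore finite, and
\begin{equation}\label{lamprop}
\lambda_l\in\G,\qquad \lambda_l(0)=\frac1{2l+1},\qquad
\int_0^\infty\lambda_l(x)\,dx=\frac12 .
\end{equation}

Related properties of Bessel functions are known. Hartman \cite{Hartman77} showed
that $xI_\nu K_\nu$ is increasing and concave for $\nu>\frac12$. The product
$I_\nu K_\nu$ itself is completely monotone in $x^2$ \cite{Baricz24}, and Segura
and Suzuki \cite{SS26} have given sharp pointwise bounds for it and for its
logarithmic derivative. The thermodynamic argument below needs the full
representation \eqref{lam}.

\section{A remark on the sign of the energy when $T=0$}

Let $\xi$ be a constant with $0<\xi^2\le1$, and expand the logarithm in
\eqref{F}. For the order $\xi^2$ we have Klich's sum rule
\cite{Klich00,KFMR00}:
\begin{equation}\label{klich}
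\sum_{l=1}^\infty(2l+1)\,x\frac{d}{dx}\lambda_l^2(x)=h(x)-\frac12,\qquad
h(x)=\frac12(1+2x)^2e^{-4x}.
\end{equation}
The function $h$ belongs to $\G$, because
\[
(1+2x)e^{-2x}=\frac{2}{\sqrt\pi}\int_0^\infty v^{1/2}e^{-v-x^2/v}\,dv .
\]
We shall need the integrals
\begin{equation}\label{hint}
\int_x^\infty h(y)\,dy=\frac{e^{-4x}}8\left[(1+2x)^2+(1+2x)+\frac12\right],
\qquad \int_0^\infty h(y)\,dy=\frac5{16}.
\end{equation}

All higher orders are collected in
\begin{equation}\label{R}
R(x,\xi)=\sum_{l=1}^\infty(2l+1)\sum_{k=2}^\infty
\frac{\xi^{2k}}k\,\lambda_l^{2k}(x)\ \le\ \xi^4R(x,1).
\end{equation}
Put $Z(p)=\sum_{l\ge1}(2l+1)^{-p}=(1-2^{-p})\zeta(p)-1$. Then
$Z(p+2)\le Z(p)/9$, and the tabulated values of $\zeta$ give
\[
Z(2)<0.23371,\quad Z(3)<0.05180,\quad Z(4)<0.01468,\quad Z(5)<0.00453 .
\]
From \eqref{lamprop},
\begin{equation}\label{R0}
R(0,\xi)=\sum_{k=2}^\infty\frac{Z(2k-1)}k\,\xi^{2k},\qquad
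R(0,1)\le\frac{Z(3)}2+\frac{3Z(5)}8<0.0276 .
\end{equation}
In particular $R(\cdot,\xi)\in\G$. The second inequality in \eqref{two} gives
\[
\int_0^\infty\lambda_l^{2k}\,dx\le\frac{(2l+1)^{1-2k}}{2\sqrt{2k}},
\]
and therefore
\begin{equation}\label{Rint}
\int_0^\infty R(x,1)\,dx\le\sum_{k=2}^\infty\frac{Z(2k-2)}{(2k)^{3/2}}
\le\frac{Z(2)}8+\frac{3Z(4)}{16\sqrt6}<0.0304 .
\end{equation}

The renormalized energy is the time-split integral over $x$ of
$[\xi^2(h-\frac12)+x\,\partial_xR]/2\pi a$, to which the constant term does not
contribute \cite{BY00,Klich00,MB18}. A partial integration gives
\begin{equation}\label{E}
E=\frac1{2\pi a}\left[\frac{5\xi^2}{16}-\int_0^\infty R(x,\xi)\,dx\right],
\qquad
0<\frac{5\xi^2}{32\pi a}-E<\frac{\xi^4}{200a}.
\end{equation}
Thus $E>0$ for every contrast. For the conducting shell we find
$0.0447<aE<0.0498$, while the numerical value is $0.04618$ \cite{MB18}. Boyer's
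sign is obtained here without evaluating any Bessel function numerically.

\section{Dispersive medium: Entropy and heat capacity}

We first identify the admissible dispersion laws. Let one of the two media be a
vacuum. In the other, let either $\epsilon$ or $\mu$ equal $1+\chi$, where
$\chi\not\equiv0$ is causal and passive. By the Kramers--Kronig relation this
means that, at imaginary frequency $i\omega$,
\begin{equation}\label{KK}
\chi=\chi_\infty+\int_{[0,\infty)}\frac{d\rho(s)}{s+\omega^2},
\qquad\chi_\infty\ge0,\quad d\rho\ge0 .
\end{equation}
The Lorentz model with or without damping is of this form, as are the Debye,
Drude and plasma models. In either case condition \eqref{iso} gives
$|\xi|=\chi/(2+\chi)$.

A function of $\omega^2$ of the form \eqref{KK} is called a Stieltjes function. A
nonzero function is Stieltjes if and only if its reciprocal is a complete
Bernstein function (\cite{SSV}, Theorem 7.3). The complete Bernstein functions
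form a convex cone containing the positive constants. Hence $1/|\xi|=1+2/\chi$
is complete Bernstein, and $|\xi|$ again has the form \eqref{KK}. Since
$(s+\omega^2)^{-1}=\int_0^\infty e^{-s\tau}e^{-\tau\omega^2}d\tau$ and
$|\xi|\le1$, it follows that $|\xi|\in\G$, and so $\xi^2\in\G$. The value at
$\omega=0$ is defined by continuity.

Accordingly, in this section we assume only that
\begin{equation}\label{hyp}
\xi_l^2\in\G,\qquad \xi_l^2(0)\le1,\qquad
0<\sum_{l=1}^\infty\xi_l^2(0)<\infty .
\end{equation}
Both models evaluated in \cite{BY00} are covered. In Eqs.~(28) and (31) of that
paper, $\xi_l$ is constant for $l\le l_0$ and zero for $l>l_0$, and the frequency
sum is unrestricted. The spatial dispersion law in its Eq.~(41) gives exactly
$|\xi_l|=|\chi_0|/[2+\chi_0+2(\omega^2+l^2/a^2)/\omega_0^2]$.

Consider now the Matsubara sum of a single Gaussian,
\begin{equation}\label{A}
A(y)=y\psum_{n=0}^\infty e^{-\pi n^2y^2}=\psum_{m=0}^\infty e^{-\pi m^2/y^2},
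\qquad y>0 .
\end{equation}
The second equality is Jacobi's transformation, and says that $A(y)=yA(1/y)$. The
two series show that $A(0+)=\frac12$, $A'(0+)=0$ and $A'(\infty)=\frac12$.
Differentiating the functional equation, we get
\begin{equation}\label{Afun}
A(y)-yA'(y)=A'(1/y),\qquad A''(y)=y^{-3}A''(1/y).
\end{equation}
Moreover,
\begin{equation}
A''(y)=\sum_{n=1}^\infty2\pi n^2y\,(2\pi n^2y^2-3)\,e^{-\pi n^2y^2}.
\end{equation}
Every term is positive for $y\ge1$. By \eqref{Afun}, then, $A''>0$ for all $y>0$,
and $yA''(y)$ is bounded. Consequently $A'$ increases strictly from $0$ to
$\frac12$. This is a classical fact in another guise: $y^{3/2}A''(y)$, with
$y=e^u$, is the positive kernel in the Fourier representation of Riemann's $\Xi$
function (\cite{Titchmarsh}, \S10.1).

Let $g\in\G$ be integrable and not identically zero. Its measure has no mass at
$\tau=0$, so we may write
$g(\omega)=\int e^{-b^2\omega^2/4\pi}\,dM(b)$ with $b>0$. Then
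\begin{equation}\label{J}
J_g(T)\equiv T\psum_{n=0}^\infty g(\omega_n)=\int A(bT)\,\frac{dM(b)}b,\qquad
J_g(0)=\int\frac{dM}{2b}=\int_0^\infty g\,\frac{d\omega}{2\pi}.
\end{equation}
Since $M$ is finite and $A'$ and $yA''$ are bounded, we may differentiate twice
under the integral. With \eqref{Afun} this gives
\begin{gather}
J_g'=\int A'(bT)\,dM>0,\qquad J_g''=\int bA''(bT)\,dM>0,\label{J1}\\
J_g-TJ_g'=-T\psum_{n=0}^\infty\omega_ng'(\omega_n)
=\int A'\!\left(\frac1{bT}\right)\frac{dM}b .\label{J2}
\end{gather}
As $T$ runs from $0$ to $\infty$, $J_g'$ increases from $0$ to $g(0)/2$, and
$J_g-TJ_g'$ decreases from $J_g(0)$ to $0$. For later use we record two
consequences in the variable $x$. For every $t>0$,
\begin{equation}\label{sumint}
-t\psum_{n=0}^\infty x_ng'(x_n)\ \le\ \int_0^\infty g(x)\,dx\ \le\
t\psum_{n=0}^\infty g(x_n).
\end{equation}

We return to the free energy. Equation \eqref{F} reads $F=-J_g$, with
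\begin{equation}\label{g}
g(\omega)=\sum_{l=1}^\infty(2l+1)\sum_{k=1}^\infty\frac1k
\left[\xi_l^2(\omega)\lambda_l^2(a\omega)\right]^k
\le\frac98\sum_{l=1}^\infty\xi_l^2(0)\,\lambda_l(a\omega).
\end{equation}
The inequality uses $\lambda_l\le1/(2l+1)\le\frac13$. By \eqref{lamprop} and
\eqref{hyp}, each term of the double series lies in $\G$, and the sum is finite at
$\omega=0$ and integrable. So $g$ has a positive measure $M$ as above. The free
energy, the entropy $S=-\partial F/\partial T$, the energy $U=F+TS$ and the heat
capacity $C=\partial U/\partial T$ are then, for every $T>0$,
\begin{equation}\label{thermo}
\begin{aligned}
F&=-\int A(bT)\,\frac{dM}b<0, &\qquad S&=\int A'(bT)\,dM>0,\\
U&=-\int A'\!\left(\frac1{bT}\right)\frac{dM}b<0, &
C&=T\int bA''(bT)\,dM>0 .
\end{aligned}
\end{equation}
This is our first main result. The argument applies to each pair $(l,k)$ in
\eqref{g}, so the signs hold separately for every partial wave and every order in
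the contrast.

The limiting cases follow at once. The energy increases from $F(0)$ to $0$. The
entropy vanishes as $T\to0$, so Nernst's theorem holds even for a Drude law. It
increases strictly towards
\begin{equation}\label{Sinf}
S_\infty=-\frac12\sum_{l=1}^\infty(2l+1)
\ln\left[1-\frac{\xi_l^2(0)}{(2l+1)^2}\right].
\end{equation}
From \eqref{A} and $A'<\frac12$ we have
$\frac12\max(1,y)<A(y)<\frac12(1+y)$, whence
\begin{equation}\label{sandwich}
\max\bigl(|F(0)|,\,TS_\infty\bigr)<-F(T)<|F(0)|+TS_\infty .
\end{equation}
Also $A(y)-y/2\to0$ as $y\to\infty$, so $F+TS_\infty\to0$ as $T\to\infty$ by
dominated convergence. The plateau, the concave shoulder and the linear tail in
the figures of \cite{BY00} thus occur for every medium satisfying \eqref{hyp}.
To order $\xi^2$, and with a sharp cutoff, \eqref{Sinf} reduces to Eq.~(40) of
that paper.

\section{Removal of the cutoff. The surface force}

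A material does not respond to tangential wave numbers $l/a$ much larger than the
inverse of some microscopic length $d$. We therefore take
\begin{equation}\label{cut}
\xi_l^2(\omega)=\xi^2(\omega)\,w_l,\qquad w_l=w(ld/a).
\end{equation}
Here $w$ is nonincreasing, equal to $1$ on some interval $[0,y_0]$, and zero for
large arguments. Of the frequency dependence we now require only that
$\xi^2(\omega)$ is nonincreasing, continuous at $\omega=0$, and
${\cal O}(\omega^{-2})$ at infinity. We write $\xi_n=\xi(\omega_n)$ and assume
$0<\xi_0^2\le1$. This admits every law \eqref{KK} with
$\chi={\cal O}(1/\omega)$, and also the step in frequency proposed in Eq.~(21) of
\cite{BY00}.

The sum over $l$ at order $\xi^2$ may be split as
\[
\sum_l(2l+1)w_l\lambda_l^2(x)=\sum_l\frac{w_l}{2l+1}
-\sum_l(2l+1)w_l\left[\lambda_l^2(0)-\lambda_l^2(x)\right].
\]
Let $d\to0$. In the first sum the terms with $ld/a\le y_0$ form a harmonic sum,
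and the others a Riemann sum for $\int_{y_0}^\infty w\,dy/2y$. The total is
$\frac12\ln(a/d)+c_w+o(1)$, where $c_w$ depends only on $w$. The second sum has
positive terms. By monotone convergence and \eqref{klich}, it increases to
\begin{equation}\label{psi}
\psi(x)=\int_0^x\left[\frac12-h(y)\right]\frac{dy}y
=\frac12\left[\ln4x+\gamma-\frac54+Q(x)\right].
\end{equation}
Here $\gamma$ is Euler's constant, $\psi(0)=0$, and
\[
Q(x)=2\int_x^\infty h(y)\frac{dy}y={\rm E}_1(4x)+\left(x+\frac54\right)e^{-4x},
\]
with ${\rm E}_1$ the exponential integral. The higher orders likewise increase to
$R(x_n,\xi_n)$. Since $\sum_n\xi_n^2\ln(n+2)$ converges, the limit may be taken
under the frequency sum, and
\begin{equation}\label{Flim}
F=-T\psum_{n=0}^\infty\xi_n^2\left[\frac12\ln\frac ad+c_w-\psi(x_n)\right]
-\frac T2R(0,\xi_0)-\Theta+o(1).
\end{equation}
Everything here is explicit except
$\Theta=T\sum_{n\ge1}R(x_n,\xi_n)$. As $R$ decreases with $x$, this sum is
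bounded by an integral, and \eqref{Rint} gives
\begin{equation}\label{Theta}
0\le\Theta\le\frac{\xi_0^4}{2\pi a}\int_0^\infty R(x,1)\,dx<\frac{\xi_0^4}{200a},
\end{equation}
uniformly in the temperature and in the dispersion law.

The terms of \eqref{Flim} containing $\ln d$ and $c_w$ do not depend on $a$. The
isothermal work needed to change the radius therefore has a limit as $d\to0$, and
this limit does not depend on $w$. It defines the total outward force
$\Fc=-\partial F/\partial a$, the force density being $\Fc/4\pi a^2$. We
differentiate termwise, which is allowed because the derivatives are
${\cal O}(\xi_n^2/a)$. Using $x\psi'=\frac12-h$, we find
\begin{equation}\label{force}
\Fc=\Fc_2-\frac Ta\psum_{n=0}^\infty r(x_n,\xi_n),\qquad
\Fc_2=\frac T{2a}\psum_{n=0}^\infty\xi_n^2\,(1+2x_n)^2e^{-4x_n},
\end{equation}
where $r(x,\xi)=-x\,\partial_xR(x,\xi)$. Write $r(x)=r(x,1)$. Each term of
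\eqref{R} decreases with $x$, so
\begin{equation}\label{rn}
0\le r(x,\xi_n)\le\xi_n^4\,r(x)\le\xi_0^2\,\xi_n^2\,r(x).
\end{equation}

The sign of $\Fc$ cannot be read off frequency by frequency. The repulsive part
decays exponentially with $x_n$, whereas the attractive part decays only as a
power. We show instead that all the partial sums
\begin{equation}\label{B}
B_N=t\psum_{n=0}^N\left[\frac18h(x_n)-r(x_n)\right],\qquad N=0,1,2,\dots,
\end{equation}
are positive for every $t>0$. We use $0.0608<e^{-2.8}<0.0609$ and distinguish two
cases.
\begin{enumerate}
\item Let $Nt\le0.7$. By \eqref{two} and \eqref{R0},
$r(x)\le(2/e)R(0,1)<0.0204$ for all $x$. Since $h$ decreases,
$h(x_n)/8\ge h(0.7)/8=0.36\,e^{-2.8}>0.0218$. So every term of \eqref{B} is
positive.
\item Let $Nt>0.7$. The left inequality of \eqref{sumint}, applied to
$R(\cdot,1)$, and \eqref{Rint} give
\[
t\psum_{n=0}^Nr(x_n)\le\int_0^\infty R(x,1)\,dx<0.0304 .
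\]
Apply the right inequality of \eqref{sumint} to $h$, and note that
$t\sum_{n>N}h(x_n)\le\int_{Nt}^\infty h\,dx$. With \eqref{hint} this gives
\[
\frac t8\psum_{n=0}^Nh(x_n)\ge\frac18\int_0^{0.7}h\,dx
=\frac18\left(\frac5{16}-1.0825\,e^{-2.8}\right)>0.0308 .
\]
Again $B_N>0$.
\end{enumerate}
Since $\xi_n^2$ is nonincreasing, summation by parts yields
\[
t\psum_{n=0}^N\xi_n^2\left[\frac18h(x_n)-r(x_n)\right]
=\sum_{n=0}^{N-1}(\xi_n^2-\xi_{n+1}^2)B_n+\xi_N^2B_N\ge0 .
\]
Letting $N\to\infty$ and using \eqref{force} and \eqref{rn}, we arrive at our
second main result:
\begin{equation}\label{main}
0<\left(1-\frac{\xi_0^2}8\right)\Fc_2\ \le\ \Fc\ \le\ \Fc_2 .
\end{equation}
It holds for every radius, every temperature and every dispersion law admitted in
this section. At $T=0$ the sums become integrals. The same two cases show that
$\int_0^X(h/8-r)\,dx>0$ for all $X>0$, and the second mean value theorem replaces
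the summation by parts.

It is instructive to compare \eqref{main} with the attractive dispersive force
found earlier. Suppose that the number of partial waves, that is $a/d$, is held
fixed when the radius is varied. The logarithm in \eqref{Flim} is then not
differentiated, and the force becomes
\begin{equation}\label{fixedl}
\Fc-\frac T{2a}\psum_{n=0}^\infty\xi_n^2\ \le\ 0 ,
\end{equation}
the sign following from $h\le\frac12$ and $r\ge0$. For $T=0$ and
$\xi=\xi_0/(1+\omega^2/\omega_0^2)$, the extra term is $-\xi_0^2x_0/16a^2$ with
$x_0=\omega_0a$. Multiplied by $a$, this is exactly the term proportional to
$x_0$ in the result of \cite{BE88}, as quoted in Eq.~(35) of \cite{BY00}. Within
this model, then, attraction belongs to a cutoff at fixed angular momentum, and
repulsion to a cutoff at fixed length. This is so at every contrast.

\section{The nondispersive limit}

Replace $\xi(\omega)$ by $\xi(\omega/\Lambda)$ and let $\Lambda\to\infty$. By
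dominated convergence, \eqref{force} and \eqref{main} hold in the limit with a
constant $\xi=\xi_0$. For $T=0$ this gives $a\Fc=E$, with $E$ as in \eqref{E}. The
value $aE=0.04618$ of \cite{MB18} for $\xi^2=1$ then shows that the constant
$\frac18$ in \eqref{main} cannot be lowered below $0.071$.

In the free energy only the order $\xi^2$ needs renormalization. Its coefficient
was found by Klich \emph{et al.} \cite{KFMR00}, and reads in our notation
\begin{equation}
F_2(T)=-\frac T4\left[\ln4aT+\gamma-\frac54\right]
+\frac T2\sum_{n=1}^\infty Q(x_n).
\end{equation}
They showed that $F_2(0)=5/32\pi a$, that its entropy vanishes at $T=0$, and that
$F_2-TF_2'=T\sum'h(x_n)$. Let $J_h$ and $J_R$ be the sums \eqref{J} for
$h(a\omega)$ and $R(a\omega,\xi)$. The renormalized free energy to all orders is
\begin{equation}\label{Fren}
F=\xi^2F_2-J_R=\xi^2F_2-\frac T2R(0,\xi)-\Theta,
\end{equation}
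with $\Theta$ bounded by \eqref{Theta}. Since $aF$ depends only on $aT$, we have
$U=a\Fc$. Equations \eqref{J1} and \eqref{J2} give
\[
U=\xi^2J_h-(J_R-TJ_R'),\qquad C=\xi^2J_h'+TJ_R''.
\]
Both terms of $C$ are positive. Also $S(0)=0$, $dS/dT=C/T$ and $U(0)=E$. Hence,
for $0<\xi^2\le1$ and every $T>0$,
\begin{equation}\label{nondisp}
C>0,\qquad S>0,\qquad a\Fc=U>E>0 ,
\end{equation}
and the repulsion increases strictly with the temperature.

Finally we examine high temperatures. Write $x^2R(x,\xi)$ as a Riemann sum in
$y=\nu/x$ with step $1/x$. The Debye formula
$2\nu\lambda_l(\nu z)\to(1+z^2)^{-3/2}$ for $\nu\to\infty$, Eq.~(27) of
\cite{BY00}, holds locally uniformly in $z>0$. The summand therefore tends to
$\xi^4y^9/[16(1+y^2)^6]$ as $x\to\infty$. Since $\lambda_l$ decreases,
\eqref{lamprop} gives $\lambda_l\le\min(1/2\nu,1/2x)$, so the summand is bounded
by a constant times $y\min(1,y^{-4})$. By dominated convergence,
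\[
\lim_{x\to\infty}x^2R(x,\xi)=\frac{\xi^4}{16}\int_0^\infty
\frac{y^9\,dy}{(1+y^2)^6}=\frac{\xi^4}{160}.
\]
Thus $\Theta\sim T\xi^4\zeta(2)/160t^2$. The terms $Q(x_n)$ are exponentially
small, and \eqref{Fren} becomes
\begin{equation}\label{high}
\begin{split}
F={}&-\frac T4\left[\xi^2\left(\ln4aT+\gamma-\frac54\right)
+2\sum_{k=2}^\infty\frac{Z(2k-1)}k\,\xi^{2k}\right]\\
&-\frac{\xi^4}{3840\,a^2T}+o(1/T).
\end{split}
\end{equation}
For $\xi^2=1$ the square bracket is $\ln aT+0.7135+0.0551=\ln aT+0.7686$. Both
this constant and the coefficient $1/3840$ agree with the expansion for the
conducting shell obtained by other methods \cite{BD78,BNP02}.

\section{Conclusion and final remarks}

Our findings are the following.

(1) The mode function $\lambda_l$, and the squared contrast of any causal medium
\eqref{KK}, are positive superpositions of Gaussians. This property passes to
products and sums, and so to the complete logarithm in \eqref{F}. That is why no
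dilute approximation is needed.

(2) Under the assumptions \eqref{hyp}, the free energy is negative, and the
entropy and heat capacity are positive, at all $T>0$; see \eqref{thermo}. The
entropy rises from zero to the value \eqref{Sinf}. The approximate findings of
Brevik and Yousef for two dilute models are instances of this exact statement.

(3) When the cutoff is removed as a length, the free energy is given by
\eqref{Flim}, with the uniform bound \eqref{Theta}. The force is repulsive, and
the elementary expression $\Fc_2$ exceeds it by at most $\xi_0^2\Fc_2/8$. We have
not determined the best constant in \eqref{main}, which lies between $0.071$ and
$\frac18$.

(4) Without dispersion the renormalized energy, entropy and heat capacity are
positive, Eq.~\eqref{nondisp}. This includes the perfectly conducting shell.
Equation \eqref{high} joins the known high temperature expansions for small $\xi$
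and for $\xi^2=1$.

(5) All these statements concern the model \eqref{F}. A dispersive $\epsilon$ and
its reciprocal $\mu$ cannot both be passive, which is an idealization inherent in
\eqref{iso}; we have required passivity of only one of them. The material
functions are held fixed when $a$ or $T$ is varied, so striction is not included.

(6) Spherical symmetry enters through \eqref{lam} and \eqref{klich}. Whether the
entropy of a smooth body of arbitrary shape satisfying \eqref{iso} is always
positive is a question that we leave open.

\end{document}
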